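\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Gaussian posets]{Gaussian posets with a least element are minuscule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15; Secondary 06A07, 17B10}
\keywords{plane partition, Gaussian poset, minuscule poset, product formula}

\begin{abstract}
A finite poset is Gaussian if its plane partitions of bounded height are counted by a product formula of the same form as MacMahon's. R.~Proctor (1984) proved that minuscule posets are Gaussian, and a long-standing conjecture asserts that no other connected poset is.

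We prove this conjecture for all posets with a least element, and in particular for all lattices. We do not settle it for connected posets with several minimal elements, but we show that in these too every element has at most two upper and at most two lower covers. Our argument expands the product formula around one rank at a time, which turns it into local conditions on the Hasse diagram.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The \emph{minuscule posets} are a short list of finite posets attached to the minuscule representations of simple Lie algebras. They share a product formula that generalizes MacMahon's count of plane partitions in a box. We study to what extent this formula characterizes them.

For a finite poset $P$, a {\bf plane partition} of height at most $m$ is a weakly order-reversing map $\pi:P\to\{0,1,\dots,m\}$. Let $f_P^m(q)=\sum_\pi q^{|\pi|}$, where $|\pi|$ is the sum of the values of $\pi$. The poset is {\bf Gaussian} if there are positive integers $h_1,\dots,h_t$ such that, for all $m\geq 0$,
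\begin{equation}\label{eq:gaussian}
f_P^m(q)=\prod_{i=1}^t\frac{1-q^{m+h_i}}{1-q^{h_i}}.
\end{equation}
R.~Proctor \cite{Proctor} proved that every minuscule poset is Gaussian. These products are the cyclic sieving polynomials studied by D.~Rush and X.~Shi \cite{Rush.Shi} and by H.~Mandel and O.~Pechenik \cite{Mandel.Pechenik}. They are also a principal example for the heuristic of S.~Hopkins \cite{Hopkins} that links product formulas to good dynamics (cf.~\cite{HKP,Rush} for recent work). The expected converse goes back to the work of R.~Proctor and R.~Stanley.

\begin{conjecture}[{cf.~\cite[Remark~2.1]{Mandel.Pechenik}}]\label{conj:main}
Every connected Gaussian poset is minuscule.
\end{conjecture}

R.~Stanley lists this as an unsolved problem \cite[Exercise~3.170]{Stanley}, and asks in particular whether a connected Gaussian poset must be a distributive lattice. The same exercise shows that a connected Gaussian poset is graded and rank-symmetric. We know of no earlier result that constrains its cover relations away from the extreme ranks. Our main result is the following.

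\begin{theorem}\label{thm:main}
A finite poset with a least element is Gaussian if and only if it is minuscule.
\end{theorem}

In particular:
\begin{itemize}
\item every Gaussian lattice is minuscule, so Stanley's two questions are equivalent;
\item a connected Gaussian poset is minuscule if and only if exactly one $h_i$ equals $1$; and
\item Conjecture~\ref{conj:main} is equivalent to the statement that a connected Gaussian poset has only one minimal element.
\end{itemize}
We do not prove this last statement.

Our approach is to regard \eqref{eq:gaussian} as an identity of polynomials in $q^m$ and to expand it near each root in turn. The first few coefficients of such an expansion depend only on a few consecutive ranks of $P$. They force these ranks to fit together into diamonds with tails of equal length above and below, like the double-tailed diamonds in Proctor's $d$-complete posets \cite{Proctor:d}. The very first coefficient already gives a result that needs no least element.

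\begin{theorem}\label{thm:covers}
Let $P$ be a connected Gaussian poset with $b$ minimal elements. Then every element covers at most two elements and is covered by at most two. The Hasse diagram between any two consecutive ranks is a disjoint union of exactly $b$ paths and possibly some cycles.
\end{theorem}

\begin{remark}
All the calculations below are done by hand, including those for the posets of type $E$. For $b>1$ the expansions are still valid, but contributions from different paths can cancel. Excluding such cancellation is what remains of Conjecture~\ref{conj:main}.
\end{remark}

This paper is organized as follows. Section~\ref{sec:minuscule} recalls the minuscule posets and the first consequences of \eqref{eq:gaussian}. In Section~\ref{sec:expansion}, we set up the expansion around a rank and prove Theorem~\ref{thm:covers}. Section~\ref{sec:weights} computes its low-order terms. Sections~\ref{sec:local} and~\ref{sec:twisted} convert these into conditions on cover relations. Finally, Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

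\section{Minuscule and Gaussian posets}\label{sec:minuscule}

We draw posets as sets of boxes $(r,c)$, ordered entrywise. The minuscule posets are classified in \cite{Proctor}. The first two families are the {\bf rectangles} and the {\bf shifted staircases} $\{(r,c):1\leq r\leq c\leq N\}$. Each of the others consists of a chain of $k-1$ elements, the {\bf stem}, placed below the box $(1,1)$ of a shape whose successive rows occupy the following columns:
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
{\bf propeller} & $k\geq2$ & $[1,2],\ [2-1,k+1]$\\
{\bf Cayley-Moufang}, $P_{CM}$ & $k=3$ & $[1,3],\ [1,3],\ [2,4],\ [2,6]$\\
{\bf Freudenthal}, $P_F$ & $k=4$ & $[1,3],\ [1,3],\ [2,4],\ [2,6],\ [2,6],$\\
&& $[5,6],\ \{6\},\ \{6\},\ \{6\}$\\
\hline
\end{tabular}
\end{center}

For any finite poset $P$, define
\[
Z_P(z)=\sum_{(I,g)}z^{|I|}q^{|g|},
\]
where $I$ is an order ideal and $g:P\to\ZZ_{\geq0}$ is strictly increasing on $I$ and weakly decreasing on $P\setminus I$. This is a polynomial in $z$ whose coefficients are power series in $q$.

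Fix $j\in\ZZ$ and a labeling $g:P\to\ZZ$. An element $x$ is {\bf forced in} if $g(x)<0$ or some upper cover of $x$ has a larger label. It is {\bf forced out} if $g(x)<-j$ or some lower cover has label at least $g(x)$. It is {\bf free} if it is neither. The labeling is {\bf admissible} if no element is forced both ways. Free elements play the role of the peaks in J.~Stembridge's enriched $P$-partitions \cite{Stembridge}, and the second identity below is a specialization of M.~Brion's formula \cite{Brion} for the order polytope.

\begin{proposition}\label{prop:labelings}
We have
\begin{equation}\label{eq:labelings}
Z_P(yq^{-j})=\sum_{g\ \mathrm{admissible}}q^{|g|}\,y^{\#\text{forced in}}\,(1+y)^{\#\text{free}},
\end{equation}
and $Z_P(-q^{m+1})=f_P^m(q)$ for all $m\geq0$.
\end{proposition}
\begin{proof}
In the definition of $Z_P$, subtract $j$ from the labels on $I$. A pair $(I,g)$ then occurs exactly when $I$ contains every element forced in and no element forced out. This gives \eqref{eq:labelings}.

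Now take $j=-m-1$ and $y=-1$. If the largest label exceeds $m$, then a minimal element among those carrying it is free, so $g$ contributes $0$. Otherwise every element is forced out, and $g$ is admissible exactly when it is a plane partition of height at most $m$.
\end{proof}

If $P$ is Gaussian, it follows that
\begin{equation}\label{eq:factor}
Z_P(z)=\prod_i\frac{1+zq^{h_i-1}}{1-q^{h_i}}.
\end{equation}
Let $\rk(x)$ be the length of the longest chain with top element $x$, and let $p_i$ be the number of elements of rank $i$. The next lemma is in \cite[Exercise~3.170]{Stanley}; we include a proof.

\begin{lemma}\label{lem:graded}
Let $P$ be connected and Gaussian, with largest rank $R$. Then the dual $P^*$ is Gaussian, $P$ is graded, the $h_i$ are the numbers $\rk(x)+1$, and $p_i=p_{R-i}$.
\end{lemma}
\begin{proof}
The polynomial $f^m_P$ is palindromic of degree $m|P|$, so $f^m_{P^*}=f^m_P$. The lowest power of $q$ in the coefficient of $z^n$ in $Z_P$ is the sum of the $n$ smallest ranks. By \eqref{eq:factor}, this identifies the $h_i$.

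The coefficient of $z^{|P|}$ now shows that the injection $g\mapsto g+\rk$, from weakly to strictly increasing maps $P\to\ZZ_{\geq0}$, is a bijection. Suppose $x'$ covers $x$ and $\rk(x')\geq\rk(x)+2$. Adding $1$ to $\rk$ on $\{w\geq x\}\setminus\{x'\}$ would give a strictly increasing map outside the image. So $\rk$ increases by $1$ along every cover. The same holds for $P^*$, and the remaining claims follow from connectedness.
\end{proof}

Taking $m=1$, we obtain the generating function of order ideals:
\begin{equation}\label{eq:ideals}
\sum_Iq^{|I|}=\prod_{i\geq0}(1-q^{i+1})^{p_{i-1}-p_i},\qquad p_{-1}=0.
\end{equation}
Call an element {\bf thin} if its principal order ideal is a chain. Two posets {\bf agree through rank $r$} if their elements of rank at most $r$ form isomorphic posets.

\begin{lemma}\label{lem:count}
For a connected Gaussian poset, the numbers of order ideals of sizes at most $n$ determine $p_0,\dots,p_{n-1}$. In particular, if two such posets agree through rank $r$ and have no thin element of rank $r$, then they have the same $p_{r+1}$.
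\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:ideals}. In the second, no order ideal of size at most $r+2$ contains an element of rank greater than $r$.
\end{proof}

\section{Expansion around a rank}\label{sec:expansion}

Let $P$ be connected and Gaussian, and fix a rank $j$. The {\bf level} of $x$ is $\ell(x)=\rk(x)-j$, and $L_r$ is the set of elements of level $r$. We call the elements of $L_0$ {\bf vertices}. Put $v=1-u$ and $y=u/v$, so that $1+y=1/v$. Define
\[
Z_j=\frac{(v(1-q))^{p_j}\,Z_P(yq^{-j})}{\prod_{\ell(x)<0}yq^{\ell(x)}}.
\]
By \eqref{eq:factor},
\[
Z_j=\frac{(1-q)^{p_j}}{\prod_i(1-q^{h_i})}\prod_{r\geq1}(1+yq^r)^{p_{j+r}}(1+y^{-1}q^r)^{p_{j-r}}.
\]
We expand each coefficient of this series in descending powers of $u$. Since $y\to-1$ as $u\to\infty$, we obtain the fact on which everything rests:
\begin{equation}\label{eq:star}
Z_j\text{ contains no positive power of }u.
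\end{equation}

We now evaluate $Z_j$ from \eqref{eq:labelings}. The labels on $I$ are at least $\ell$ and the others are at least $0$. Hence the {\bf energy} $e(x)=g(x)-\min(\ell(x),0)$ is nonnegative. Call $x\notin L_0$ {\bf excited} if $e(x)>0$. Admissibility implies that every element strictly between an excited element and $L_0$ is excited. Elements off $L_0$ that are not excited contribute a factor $1$ to $Z_j$. So does a vertex adjacent to no excited element, after we sum over its label.

Accordingly, consider a nonempty set $C\subseteq P\setminus L_0$ that contains every element strictly between one of its members and $L_0$. Its {\bf support} $S$ is the set of vertices adjacent to it. We call $C$ a {\bf cluster} if $C\cup S$ is connected in the Hasse diagram. Its {\bf weight} is
\begin{equation}\label{eq:weight}
W(C)=(1-q)^{|S|}\sum_g q^{\sum e(x)}\,y^{b(g)}\,v^{|S|-f(g)}.
\end{equation}
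Here $g$ runs over the admissible labelings of $C\cup S$ in which all of $C$ is excited, with all other elements given energy $0$. The number of free elements of $C\cup S$ is $f(g)$. The exponent $b(g)$ is the number of elements of $C\cup S$ of level at least $0$ that are forced in, minus the number of negative level that are not forced in. Let $W_A$ be the total weight of the clusters with support $A$. Then
\begin{equation}\label{eq:clusters}
Z_j=\sum_{\{A_1,\dots,A_r\}}W_{A_1}\cdots W_{A_r},
\end{equation}
summed over all families of disjoint nonempty subsets of $L_0$.

If we subtract $\ell$ from the labels on $I$, they become weakly increasing, and $I$ and its complement play symmetric roles. So turning a cluster upside down exchanges $u$ and $v$ in its weight. We refer to this as {\bf duality}.

An element is a {\bf cap} if it covers two elements and a {\bf single} if it covers one. Dually, it is a {\bf cup} if it is covered by two elements and a {\bf cosingle} if it is covered by one.

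\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Let $d^-(x)$ and $d^+(x)$ count lower and upper covers. By \eqref{eq:clusters}, the coefficient of $q$ in $Z_j$ is
\[
\sum_{x\in L_1}\frac{u^{d^-(x)}}{v}+\sum_{x\in L_{-1}}\frac{v^{d^+(x)}}{u}.
\]
By \eqref{eq:star}, the polynomial
\[
\sum_{x\in L_1}\bigl(1+u+\dots+u^{d^-(x)-1}\bigr)+\sum_{x\in L_{-1}}\bigl(1+v+\dots+v^{d^+(x)-1}\bigr)
\]
is therefore constant. Every summand is convex on $[0,1]$, and strictly so if it has degree at least $2$. Hence $d^\pm\leq2$, and $L_1$ has as many caps as $L_{-1}$ has cups.

In the Hasse diagram between ranks $j$ and $j+1$, the number of nodes minus the number of edges is $p_j$ minus the number of caps in $L_1$. Between ranks $j-1$ and $j$, it is $p_j$ minus the number of cups in $L_{-1}$. So this difference is independent of $j$, and for $j=0$ it equals $p_0$. In a graph with all degrees at most $2$, it is the number of path components.
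\end{proof}

\section{Computation of weights}\label{sec:weights}

We regard each cap in $L_1$ and each cup in $L_{-1}$ as an edge joining its two adjacent vertices. In a cluster, we call a vertex {\bf shared} if it is adjacent to at least two elements of the cluster. Let $\sigma(C)$ be the total number of shared vertices, singles in $C\cap L_1$, cosingles in $C\cap L_{-1}$, and elements of $C$ outside $L_{\pm1}$.

\begin{lemma}\label{lem:bound}
Every term $q^au^b$ of $W(C)$ has $b\leq|S|-1$ and $a-b\geq\sigma(C)$.
\end{lemma}
\begin{proof}
The labeling $g$ contributes in degree $|S|-f(g)$. A minimal element among those with the largest label is free, which gives the first bound. For the second, give each element a charge equal to its energy, plus $1$ if it is free, minus $1$ if it is a vertex. We redistribute the charge so that no element ends up negative and each object counted by $\sigma(C)$ holds at least $1$. We describe the moves above $L_0$; the moves below are dual.

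Each $x\in C\cap L_1$ gives $1$ to each adjacent vertex. It keeps enough unless $g(x)=1$ and $x$ is not free. In that case it takes $1$ from a vertex below it with label at least $1$, or else from an upper cover with label at least $2$.

A vertex with label $0$ gives nothing back, so it has enough. A vertex with a positive label ends with charge at least $0$. If its charge were exactly $0$, it would have label $1$, would not be free, and all its excited neighbors would have energy $1$. But such a vertex is free.

An element of $L_2$ keeps at least $1$ unless it has label $2$, is not free, and has paid two lower covers with label $1$. Then it has an upper cover with label at least $3$, from which it takes $1$. That cover pays at most twice.
\end{proof}

We name some elements near $L_0$.
\begin{itemize}
\item An {\bf upper tail} is a single in $L_2$ covering a cap. It is {\bf long} if it is covered by a single.
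\item A {\bf roof} is a cap in $L_2$ covering two caps with exactly one vertex in common.
\item A {\bf bridge} is a cap in $L_2$ covering two caps with no vertex in common.
\item A {\bf half-bridge} is a cap in $L_2$ covering a cap and a single with no vertex in common.
\end{itemize}
The dual elements are {\bf lower tails}, {\bf floors}, {\bf lower bridges} and {\bf lower half-bridges}. Such an element also names the smallest cluster containing it.

Substitute $u=s/q$ and write $W=W^{(0)}+qW^{(1)}+q^2W^{(2)}+\cdots$, where each $W^{(d)}$ is a Laurent polynomial in $s$. By Lemma~\ref{lem:bound}, $W^{(d)}(C)=0$ for $d<\sigma(C)$. Duality acts by $s\mapsto q-s$.

\begin{lemma}\label{lem:table}
The weights are as in Table~\ref{tab:weights}. Up to duality, the only other clusters with $\sigma\leq1$ are three or four caps and cups on distinct edges through one vertex. For these, $W^{(1)}$ is the product of $s$ for each cap and $-s$ for each cup. A cluster containing a cap and a cup on the same edge has $W^{(2)}=0$, provided that no vertex lies on three of its edges.
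\end{lemma}

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|c|}
\hline
cluster & $W^{(0)}$ & $W^{(1)}$ & $[s]W^{(2)}$ & $[s^2]W^{(2)}$\\
\hline
single or cosingle & $0$ & $-1$ & $0$ & $0$\\
cap & $-s$ & $3s-1$ & $*$ & $0$\\
cup & $s$ & $-3s-2$ & $*$ & $0$\\
two adjacent caps & $0$ & $s^2+s$ & $*$ & $-4$\\
two adjacent cups & $0$ & $s^2-s$ & $*$ & $-4$\\
adjacent cap and cup & $0$ & $-s^2$ & $*$ & $4$\\
upper tail & $0$ & $-s$ & $4$ & $0$\\
bridge & $0$ & $s^2-s^3$ & $*$ & $*$\\
\hline
upper tail with a single on it & $0$ & $0$ & $-1$ & $0$\\
upper tail and adjacent cap & $0$ & $0$ & $1$ & $1$\\
upper tail and adjacent cup & $0$ & $0$ & $0$ & $-1$\\
roof & $0$ & $0$ & $1$ & $0$\\
half-bridge & $0$ & $0$ & $1$ & $-1$\\
cap and a single at one end & $0$ & $0$ & $1$ & $0$\\
cup and a single at one end & $0$ & $0$ & $-1$ & $0$\\
path: cap, cap, cap & $0$ & $0$ & $*$ & $-2$\\
path: cap, cap, cup & $0$ & $0$ & $*$ & $1$\\
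path: cap, cup, cap & $0$ & $0$ & $*$ & $0$\\
two caps on one edge, adjacent cup & $0$ & $0$ & $*$ & $-1$\\
\hline
\end{tabular}
\caption{Cluster weights. Two edges are adjacent if they share exactly one vertex. Entries marked $*$ are not needed.}\label{tab:weights}
\end{table}

\begin{proof}
If $C$ lies above $L_0$, its least labeling contributes $q^{|C|}u^{|S|}v^{-|C\cap L_1|}$. This gives the terms of lowest order in $q$. A vertex adjacent to excited elements on both sides must have a positive label. So a cap and a cup on the same edge force energy at least $|C|+2$, while $|S|\leq|C|$; this gives the last claim. We list the other labelings that matter, by saying which energies are raised.

For a cap, raising the cap contributes $u^2/v$ and raising either vertex contributes $u$. Together with $(1-q)^2$, this gives $-qu-q+3q^2u$. For an upper tail, the same labelings occur, and raising the tail adds $u^3/v^2$. This gives $-q^2u+4q^3u$.

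Next come the labelings with one free element, each of which contributes $\pm u^{|S|-1}$. For caps, cups and singles through a common vertex, raising that vertex gives the sign $(-1)^{c}$, where $c$ is the number of other vertices that are adjacent to cups. The same holds with a tail attached. For two adjacent caps, the next order has three such labelings: the middle vertex is raised twice $(+)$, or it is raised once together with one cap ($-$, in two ways). The coefficient of $u^2$ thus begins $(1-q)^3(q^3-q^4)$. For a cap and a cup, all these signs are reversed. Raising a roof, bridge or half-bridge contributes $-u^{|S|-1}$. For a roof, this cancels the contribution from raising the middle vertex.

Finally, a path of three edges has a term $q^4u^2$ only by raising exactly one inner vertex. For three caps, each choice gives $-1$. For cap, cap, cup, the choice is forced and gives $+1$. For cap, cup, cap, both inner vertices must be raised.
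\end{proof}

\section{Local conditions}\label{sec:local}

From now on, $P$ is Gaussian with a least element. At rank $j$, put $n=p_j$. Let $\Gamma_j^+$ and $\Gamma_j^-$ be the multigraphs on $L_0$ formed by the caps and by the cups. By Theorem~\ref{thm:covers}, each consists of one path (possibly a lone vertex) and some cycles, and so has $n-1$ edges. There are $p_{j+1}-p_j+1\leq2$ singles in $L_1$, and they sit on the ends of the path in $\Gamma_j^+$. We use the following notation.
\begin{itemize}
\item $m_e^\pm$ is the multiplicity of $e$ in $\Gamma_j^\pm$, and $\delta_e=m_e^--m_e^+$. The number of double edges of $\Gamma_j^\pm$ is $D^\pm$.
\item $\alpha_x$ and $\beta_x$ are the degrees of $x$ in $\Gamma_j^+$ and $\Gamma_j^-$. The number of singles above $x$ and cosingles below $x$ is $n_x$, and $\deg x=\alpha_x+\beta_x+n_x$.
\item $\tau_e$ is the number of lower tails on $e$ minus the number of upper tails on $e$.
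\item $t^+$ counts the singles that cover an upper tail, and $t^-$ is its dual.
\end{itemize}
Rank $j$ is {\bf flat} if $\delta=0$, and {\bf regular} if also $\tau=0$. Both notions are self-dual. We call $\delta$ a {\bf rotation} if it is $+1$ on an edge $cd$, $-1$ on an edge $cd'$, and $0$ elsewhere.

For $A\subseteq L_0$, let $\mu_A=\sum_M\prod_{e\in M}\delta_es$, summed over the matchings $M$ that avoid $A$. By \eqref{eq:clusters},
\begin{gather}
Z_j^{(0)}=\mu_\emptyset,\qquad Z_j^{(1)}=\sum_AW_A^{(1)}\mu_A,\label{eq:Z1}\\
Z_j^{(2)}=\sum_AW_A^{(2)}\mu_A+\sum_{\{A,B\}\ \mathrm{disjoint}}W_A^{(1)}W_B^{(1)}\mu_{A\cup B}.\label{eq:Z2}
\end{gather}
By \eqref{eq:star}, none of these contains a positive power of $s$. For a rotation, $\mu_A=1+\eta(A)s$, where $\eta(A)=0$ if $c\in A$ and otherwise
\[
\eta(A)=[d'\in A]-[d\in A].
\]

\begin{proposition}\label{prop:general}
The following hold at every rank.
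\begin{enumerate}
\item $\sum_e\delta_e^2=\sum_x(\alpha_x-\beta_x)^2$.
\item $\sum_e\tau_e=D^--D^++\sum_x(\alpha_x-\beta_x)\deg x$.
\item If $n\leq3$, then the rank is flat.
\item If $\delta$ is a rotation and there is no lower bridge, then there is no bridge and $\sum_e\eta(e)\tau_e=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\sum\delta_e=0$. By $[s^2]Z_j^{(0)}=0$, the sum of $\delta_e\delta_{e'}$ over disjoint pairs vanishes. Hence twice the sum over adjacent pairs is $-\sum\delta_e^2$, which is equivalent to (1).

Write $\partial_x=\beta_x-\alpha_x$. By Table~\ref{tab:weights}, an edge has
\[
W^{(1)}_e=(\tau_e-3\delta_e)s-m_e^+-2m_e^-.
\]
We have $[s]\mu_{\{x\}}=-\partial_x$ and $[s]\mu_{e}=\delta_e-\partial_x-\partial_{x'}$ for $e=xx'$. The number of adjacent pairs of caps is $\frac12\sum\alpha_x^2-\sum(m_e^+)^2$, and dually for cups. Collecting terms,
\[
[s]Z_j^{(1)}=\sum_e\tau_e+\sum_x\partial_x\Bigl(n_x+\frac{\alpha_x+3\beta_x}{2}\Bigr)-\sum_e\delta_em_e^-.
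\]
Now $\sum\delta_em_e^-=\frac12\sum\delta_e^2+D^--D^+$, so (1) turns this into (2).

If $n\leq3$, then $[s^2]Z_j^{(1)}$ is the sum of $\delta_e\delta_{e'}$ over all pairs of edges. This equals $-\frac12\sum\delta_e^2$, giving (3).

For (4), consider the clusters of two or more distinct edges through one vertex. Summing over the choice of a cap or cup on each edge, their terms of degree at least $2$ give $\prod(-\delta_es)$. Only $\{cd,cd'\}$ survives, contributing $-s^2$. The linear terms of these clusters cancel unless the support contains $c$, in which case $\eta=0$. Hence the part of $Z_j^{(1)}$ of degree at least $2$ is
\[
\Bigl(-1+\sum_e\eta(e)\tau_e\Bigr)s^2+(s^2-s^3)\sum_{\text{bridges}}(1+\eta s).
\]
The coefficients of $s^4$ and $s^3$ show that there are no bridges, and then the coefficient of $s^2$ gives the formula.
\end{proof}

Suppose that all ranks below $j$ are flat. By induction, $\Gamma_j^-$ is then a path $x_1x_2\cdots x_n$. Its interior vertices are caps, and each end is a cap or a single. Each adjacent pair of cups has exactly one floor, and there are no lower bridges or lower half-bridges. A cup with a lower tail is either alone in its rank, or is a cap at an end of its rank and is covered by a single. In particular, lower tails lie only on end edges.

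\begin{proposition}\label{prop:flat}
Suppose that all ranks up to $j$ are flat, that rank $j$ has at most one lower tail, and that $n\leq3$ or $t^-=0$. Then rank $j$ is regular and has no bridges or half-bridges, and
\[
\#\text{roofs}-\#\text{floors}=t^+-t^-.
\]
In particular, if rank $j+1$ is also flat, then $t^+=t^-$.
\end{proposition}
\begin{proof}
Here $\mu_A=1$. Apart from bridges, $W_A^{(1)}$ is $-n_x$ for a vertex, $\tau_es-3$ for an edge, and $0$ otherwise. So there are no bridges and $\sum\tau_e=0$.

Consider $W_A^{(2)}$. The clusters made only of caps and cups contribute no $s^2$, because $-4-4+2\cdot4=0$ and $2(-2)+4\cdot1=0$. Their total is invariant under $u\leftrightarrow v$, and its coefficient of $q^3$ has degree at most $1$, so it contributes no $s$ either. The two entries involving a single at the end of an edge cancel. Let $a_e$ be the number of edges adjacent to $e$, and put $n_e=n_x+n_{x'}$ for $e=xx'$. The coefficients of $s^2$ and $s$ in \eqref{eq:Z2} now give
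\begin{gather}
\#\text{half-bridges}=\sum_{\{e,e'\}\ \mathrm{disjoint}}\tau_e\tau_{e'},\label{eq:quad}\\
\sum_e\tau_e(2a_e+n_e)+\#\text{roofs}-\#\text{floors}+\#\text{half-bridges}=t^+-t^-.\label{eq:lin}
\end{gather}
It remains to show that $\tau=0$. If not, then $\tau$ is $+1$ on an end edge and $-1$ on one other edge. By \eqref{eq:quad}, these edges are adjacent and there are no half-bridges.

Suppose that $n\geq4$. The first sum in \eqref{eq:lin} is at most $(2+1)-4<0$. There are $n-2$ floors. There are at most $n-2$ roofs, since each of the $n-1$ caps has at most two upper covers and one of these covers is a tail. As $t^-=0$, we get $t^+<0$, a contradiction.

Suppose that $n=3$. We compute the coefficient of $q^5u^2$ in $Z_j$. By Lemma~\ref{lem:bound}, it comes from clusters with full support and $\sigma\leq3$, and from labelings with one free element. As there are no half-bridges, such a cluster uses both edges. We compare with the middle rank of the shifted staircase with $N=5$, where both tails lie on one edge and the coefficient is $0$.

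The clusters containing a given single in $L_1$ contribute $0$ in total, as we see by comparing the $3\times3$ and $3\times4$ rectangles at rank $2$. The same holds for cosingles by duality. A roof contributes $-1+2-1=0$: the terms come from labeling it $1$ (as for two adjacent caps), labeling it and one cap $2$, and labeling it $3$. The other clusters with at most one element outside $L_{\pm1}$ contribute as they do in the staircase.

A cluster with two elements outside $L_{\pm1}$ has four elements in all, so exactly one unit of energy is added. For a tail covered by a single, the contributions of an adjacent cap and an adjacent cup cancel. For a roof together with a tail, or with a single covering the roof, raising the roof cancels raising the middle vertex. The dual clusters also give $0$. Two roofs cannot occur, since one cap has a tail. There remains the cluster consisting of the two tails, which contributes $-1$. So the coefficient is $-1$, contradicting \eqref{eq:star}.
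\end{proof}

\section{Ranks that are not flat}\label{sec:twisted}

In this section, we assume that all ranks below $j$ are regular, that rank $j-1$ has at most one lower tail and has $t^-=0$, and that rank $j$ is not flat. By Proposition~\ref{prop:general}(3), $n\geq4$.

\begin{lemma}\label{lem:types}
After possibly reversing the path $x_1\cdots x_n$, one of the following holds.
\begin{enumerate}
\item[(A)] Both ends are singles, and $\delta$ is the rotation with $(c,d,d')=(x_1,x_2,x_n)$.
\item[(B)] The end $x_n$ is a cap, and $\delta$ is the rotation with $(c,d,d')=(x_{n-1},x_{n-2},x_n)$.
\item[(C)] Both ends are caps.
\end{enumerate}
In cases {\rm (A)} and {\rm (B)}, there are no bridges, and
\begin{equation}\label{eq:rot}
\sum_e\eta(e)\tau_e=1,\qquad\sum_e\tau_e=\deg d'-\deg d-D^+.
\end{equation}
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:flat} at rank $j-1$. There are no bridges or half-bridges there. So each edge of $\Gamma_j^+$ is an edge of the path, or is $x_1x_n$ with both ends singles. There are also at least as many roofs as floors. So the number of edges of $\Gamma_j^+$ that meet a single end is at most the number of single ends.

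The vectors $2-\alpha$ and $2-\beta$ are nonnegative with sum $2$. Proposition~\ref{prop:general}(1) therefore gives $\sum\delta_e^2\leq6$. If $\alpha\leq1$ at some end, it gives $\sum\delta_e^2=2$, and $\delta$ is a rotation.

If $x_1x_n$ were a double edge, both end edges would be absent. These three edges would be the whole support of $\delta$, and Proposition~\ref{prop:general}(1) would read $6=4$. If $x_1x_n$ is a simple edge, then some end edge is absent, so $\delta$ is a rotation and we are in case (A).

Otherwise, $\Gamma_j^+$ consists of a segment of the path together with double edges on one or both sides of it. An end that lies on a double edge must be a cap, by the count of edges above. If both ends do, we have (C). If only one does, $\delta$ is a rotation and we have (B). The last claims are parts (2) and (4) of Proposition~\ref{prop:general}.
\end{proof}

In cases (A) and (B), let $d_1$ be the neighbor of $d$ on the path other than $c$. Put $H=\sum(1-\eta)\geq0$, summed over the half-bridges. In case (A) with $n\geq5$, let $r$ and $r'$ be the numbers of roofs with supports $\{x_2,x_3,x_4\}$ and $\{x_{n-2},x_{n-1},x_n\}$.

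\begin{lemma}\label{lem:second}
Suppose that rank $j$ has exactly one upper tail, lying on $dd_1$. Suppose that it has $\tau_0\leq1$ lower tails, lying on $cd$. In case {\rm (A)},
\[
t^+=\begin{cases}2+\tau_0+H,&\text{if }n=4;\\ 1+\tau_0+r-r'+H,&\text{if }n\geq5.\end{cases}
\]
Case {\rm (B)} cannot occur with $n=4$, $\tau_0=0$ and $d_1$ a single.
\end{lemma}
\begin{proof}
We compute $[s^2]Z_j^{(2)}$ from \eqref{eq:Z2} and Table~\ref{tab:weights}. Every edge avoiding $c$ carries one cap and one cup, so for supports avoiding $c$ the cancellations in the proof of Proposition~\ref{prop:flat} apply. The edge $cd'$ carries one cap in case (A), and two caps and a cup in case (B). The contributions are as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & (A), $n=4$ & (A), $n\geq5$ & (B), $n=4$\\
\hline
$[s^2]W^{(2)}$ on $\{d',c,d\}$ & $4-\tau_0$ & $4-\tau_0$ & $3$\\
$[s^2]W^{(2)}$ on $\{c,d,d_1\}$ & $-1$ & $-1$ & $-1$\\
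paths of three edges & $2$ & $2$ & $1$\\
$\eta\,[s]W^{(2)}$ on $dd_1$ & $t^+-4$ & $t^+-4$ & $t^+-4$\\
$\eta\,[s]W^{(2)}$ on two-edge paths & $0$ & $-r+r'-1$ & $0$\\
half-bridges & $-H$ & $-H$ & $-H$\\
$W^{(1)}_{cd'}W^{(1)}_{dd_1}$ & $-3$ & $-3$ & $-3$\\
other products & $0$ & $2$ & $n_{d_1}$\\
\hline
\end{tabular}
\end{center}
In the first row, the entry for (B) is $2\cdot4-4-1$. In the third row, a path using both $cd$ and $cd'$ contributes $1$, which in case (B) arises as $-2+1+2$. The other paths contribute $0$.

In the last row, the entry for (B) comes from $\{d',c,d\}$ times $\{d_1\}$. For $n\geq5$, the set $\{c,d',x_{n-1}\}$ has $W^{(1)}=s$, and its product with $dd_1$ gives $-1$. Further, $\{d',c,d\}$ gives minus the sum of the constant terms of $W_B^{(1)}$ over all $B$ avoiding $d',c,d$. The tail on $dd_1$ gives, through $\eta$, plus the same sum over those $B$ that also avoid $d_1$. Only the edge $x_3x_4$ is left over, and it gives $3$.

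Each column must sum to $0$, which proves the formulas. In the last column the sum is $t^+-4+n_{d_1}-H$. This is negative, since $t^+\leq2$ and $n_{d_1}\leq1$.
\end{proof}

The next lemma excludes the situation in which a flat rank would give a cap three upper covers.

\begin{lemma}\label{lem:crowded}
Suppose that rank $j$ has no lower tail, that $x_1$ is a single, and that $x_2$ is covered by a single. Then $n\neq4$. If moreover $x_n$ is a single and $x_1$ is not covered by a single, then $n\neq5$.
\end{lemma}
\begin{proof}
Suppose that $n$ has one of these values. Case (C) is excluded, and $x_2$ must lose an edge, so $d=x_2$ and $\deg d=4$. In both (A) and (B), \eqref{eq:rot} shows that there is exactly one upper tail and that it lies on $dd_1$. Case (B) requires $n=4$ and $d_1=x_1$, so Lemma~\ref{lem:second} excludes it. We are therefore in case (A), with $c=x_1$.

The graph $\Gamma^-_{j+1}$ is a path $y_1\cdots y_n$ or $y_1\cdots y_{n+1}$. Here $y_1$ is the single on $x_2$, and $y_2,\dots,y_n$ are the caps on $x_2x_3,\dots,x_nx_1$. The vertex $y_{n+1}$, if present, is a single on $x_1$. Since rank $j$ has no bridges, each edge of $\Gamma_{j+1}^+$ lies on this path or meets one of these singles. The tail makes $y_2$ an end of the path component of $\Gamma_{j+1}^+$.

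Rank $j+1$ has no lower tails. If $t^+=2$ at rank $j$, then rank $j+1$ has no upper tails either, since rank $j+3$ contains at most two singles. If $y_{n+1}$ is absent, then rank $j+1$ has no lower bridge. So Proposition~\ref{prop:general}(4) gives:
\begin{quote}
$(\dagger)$ If $t^+=2$ and $y_{n+1}$ is absent, then $\delta$ at rank $j+1$ is not a rotation.
\end{quote}

\smallskip
\noindent{\sf (Case 1: $n=4$)}:
Lemma~\ref{lem:second} gives $t^+=2$ and $H=0$. Every half-bridge has $c$ or $d$ in its support and so has $\eta\leq0$; hence there are none. If $y_5$ is absent, then $\Gamma^+_{j+1}$ must consist of $y_1y_2$ and a double edge $y_3y_4$, contradicting $(\dagger)$.

If $y_5$ is present, Proposition~\ref{prop:general}(2) at rank $j+1$ reads $D^+=\sum(\alpha-\beta)\deg$. Each end with $\alpha=2$ adds $3$ to the sum, and each interior vertex adds at most $-3(2-\alpha)$. If $\alpha_{y_2}=1$, then $\deg y_2=4$ and the sum is negative. If $\alpha_{y_2}=0$, then the sum is $0$, but $y_3y_4$ is a double edge. Both are impossible.

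\smallskip
\noindent{\sf (Case 2: $n=5$)}:
Write $i$ for $y_i$. Each copy of the edge $13$ adds $2$ to $H$, and each copy of $14$ or $15$ adds $1$. The numbers $r$ and $r'$ are the multiplicities of $23$ and $34$. By Lemma~\ref{lem:second}, $t^+=1+r-r'+H\leq2$. Among the graphs on the allowed edges that consist of cycles and a path ending at $2$, five satisfy this inequality. Writing double edges in parentheses, they are
\[
2\,(15)(34),\qquad 215\,(34),\qquad 21543,\qquad 21345,\qquad 23451.
\]
The first three violate Proposition~\ref{prop:general}(1). The last two are rotations with $t^+=2$, contradicting $(\dagger)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Minuscule posets are Gaussian by \cite{Proctor}. Conversely, let $P$ be Gaussian with a least element and largest rank $R$. A chain is a rectangle, so we may let $k$ be the least rank with $p_k=2$. By Lemma~\ref{lem:graded}, $P^*$ is Gaussian with a least element and has the same $k$.

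When $k\leq2$, we will show that the first rank $j$ that is not regular, if there is one, satisfies $R<2j$. Applying this to both $P$ and $P^*$ shows that every rank is regular.

\begin{proposition}
If $k=1$, then $P$ is a rectangle.
\end{proposition}
\begin{proof}
As long as the ranks are regular, no tails occur, because a lower tail would come from an upper tail two ranks earlier. So all singles are thin, and $P$ is built up as a rectangle.

Let $j$ be the first rank that is not regular. It has no lower tail, so by Proposition~\ref{prop:flat} it is not flat, and Lemma~\ref{lem:types} applies. In cases (A) and (B), we have $\deg d=3$ and $\deg d'=3+D^+$. The second equation of \eqref{eq:rot} shows that there are no upper tails, contradicting the first.

In case (C), $P$ agrees through rank $j$ with an $a\times b$ rectangle, where $a,b\leq j$. Every element of rank $j$ generates an ideal of size at least $2j\geq a+b$. So the two posets have the same ideals of size at most $a+b$. By Lemma~\ref{lem:count}, $R=a+b-2<2j$.
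\end{proof}

\begin{proposition}
If $k=2$, then $P$ is a shifted staircase.
\end{proposition}
\begin{proof}
As long as the ranks are regular, Proposition~\ref{prop:flat} shows inductively that $P$ is built up as a shifted staircase. Each even rank with at least two elements has one lower tail, which is not long, on the edge next to the diagonal. So it has one upper tail there, also not long. Odd ranks have no tails. All other singles are thin, and lie on the opposite side. If $P$ agrees with a staircase through its top rank, then they are equal by Lemma~\ref{lem:count}.

Let $j$ be the first rank that is not regular. By Proposition~\ref{prop:flat}, it is not flat, so $n\geq4$. Number its path starting from the diagonal side.

\smallskip
\noindent{\sf (Case 1: $x_n$ is not thin)}:
Let $a<j$ be the last rank with a thin element. Then $P$ agrees through rank $j$ with the staircase $Q$ of top rank $2a$, and $n\geq4$ forces $a\geq7$. The box $(r,c)$ of $Q$ generates an ideal of size $rc-\binom r2$. For boxes of rank $a+1$, this is at least $2a+1$. So an ideal of size at most $2a+2$, in $P$ or in $Q$, contains nothing above rank $a+1$ except possibly a single of rank $a+2$. These singles are the same in $P$ and $Q$, by Proposition~\ref{prop:flat} applied below rank $j$. By Lemma~\ref{lem:count}, $R=2a<2j$.

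\smallskip
In the remaining cases $x_n$ is thin. If $x_1$ is a cap, it is covered by a single, so it does not lie on a double edge. Hence the rank is of type (A) in Lemma~\ref{lem:types}, for one of the two orientations. Then $j$ is even, there is a lower tail on $x_1x_2$, and \eqref{eq:rot} gives exactly one upper tail. Neither $x_1$ nor any cap of rank $j$ is covered by a single.

\smallskip
\noindent{\sf (Case 2: $c=x_1$)}:
By \eqref{eq:rot}, the upper tail lies on $dd_1$. There are no singles of rank $j+1$, so $H=0$. Lemma~\ref{lem:second} with $\tau_0=1$ gives $t^+=3$ if $n=4$, which is impossible. If $n\geq5$, it gives $t^+=2+r-r'$. The cap on $cd'$ must have an upper cover, and this can only be a roof shared with the cap on $x_{n-1}x_n$. So $r'\leq1$ and $t^+\geq1$.

On the other hand, $P$ agrees through rank $j$ with the staircase $Q$ of top rank $2j$. In both posets, the ideal generated by an element of rank $j+1$ has at least two elements in each of the ranks $j$, $j-1$ and $j-2$, and so has size at least $j+5$. By Lemma~\ref{lem:count}, $P$ and $Q$ have the same rank sizes up to $j+3$. Since $Q$ has no single of rank $j+3$, neither does $P$. This contradicts $t^+\geq1$.

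\smallskip
\noindent{\sf (Case 3: $c=x_n$)}:
Rank $j+2$ contains the upper tail, and so at most one other single. We may therefore choose a staircase $Q$ that agrees with $P$ through rank $j$ and has the same thin elements through rank $j+2$. Expand both posets around rank $j-2$. They have the same clusters with at most four elements. Among clusters with five elements, there are two differences. One may be in chains of thin elements, whose supports are single vertices. The other is that $P$ has the cluster generated by the cap on $x_1x_n$, where $Q$ has the one generated by the cap on $x_{n-1}x_n$. These have supports of sizes $3$ and $2$. So the coefficients of $q^5$ in the two expansions differ by $u^3/v^2$ plus terms with no positive power of $u$. This contradicts \eqref{eq:star}.
\end{proof}

\begin{proposition}
If $k\geq3$, then $P$ is a propeller, $P_{CM}$ or $P_F$.
\end{proposition}
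\begin{proof}
We construct $P$ rank by rank above its stem, writing $(1,1)$ for the element of rank $k-1$. Let $\langle g\rangle$ denote the rank of the boxes $(r,c)$ with $r+c=g+1$. Every rank that we meet has at most one lower tail. So by Propositions~\ref{prop:general}(3) and~\ref{prop:flat}, each one with at most three elements is regular, and has $t^+=t^-$ if the next rank is flat.

Rank $\langle2\rangle$ has a lower tail with $t^-=1$. So $(2,2)$ is covered by a single, which is covered by exactly one single. Rank $\langle3\rangle$ is flat and $(2,2)$ has at most two upper covers, so this rank contains at most one element besides $(2,2)$. If it contains none, then $P$ is a propeller by repeated use of Lemma~\ref{lem:count}. Otherwise, call this element $(1,3)$, and call the two singles $(3,2)$ and $(4,2)$.

Rank $\langle4\rangle$ consists of $(3,2)$, $(2,3)$ and possibly $(1,4)$. It has the lower tail $(2,1)$, which is not long. So $(3,3)$ is covered by a single, which is not covered by a single. If $(1,4)$ existed, then $(3,3)$ would be an interior vertex of rank $\langle5\rangle$, which therefore could not be flat. That rank has no lower tail and has at most four elements. This contradicts Proposition~\ref{prop:general}(3) or Lemma~\ref{lem:crowded}.

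So rank $\langle6\rangle$ consists of the single $(3,4)$, the cap $(4,3)$ and possibly $(5,2)$. There are three order ideals of size $k+5$, with row lengths $(3,3)$, $(3,2,1)$ and $(2,2,1,1)$ above the stem. By \eqref{eq:ideals}, this number is $2+[k=3]+[(5,2)\in P]$. So $(5,2)$ exists exactly when $k\geq4$. If $k=3$, then $P\cong P_{CM}$ by Lemma~\ref{lem:count}.

Let $k\geq4$. Rank $\langle6\rangle$ has the lower tail $(2,3)$, with $t^-=1$. So $(4,5)$ and $(4,6)$ exist. Rank $\langle7\rangle$ consists of $(4,4)$, $(5,3)$ and possibly $(6,2)$, and it has no tails. There are three ideals of size $k+6$, with row lengths $(3,3,1)$, $(3,2,1,1)$ and $(2,2,1,1,1)$. By \eqref{eq:ideals}, this number is $2+[k=4]+[(6,2)\in P]$. So $(6,2)$ exists exactly when $k\geq5$. Rank $\langle8\rangle$ has the lower tail $(3,4)$, which is not long. If $k=4$, then $(5,5)$ is therefore covered by a single, and Lemma~\ref{lem:count} gives $P\cong P_F$.

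Finally, suppose that $k\geq5$. Rank $\langle8\rangle$ is the path $(4,5),(5,4),(6,3)$, possibly followed by the single $(7,2)$. If it is not flat, it is of type (A). Then $c=(4,5)$, because $(4,5)$ is covered by a single. By \eqref{eq:rot} there is exactly one upper tail, on $dd_1$, and Lemma~\ref{lem:second} gives $t^+\geq3$, which is impossible. So rank $\langle8\rangle$ is flat, and hence regular.

Rank $\langle9\rangle$ is now the path $(4,6),(5,5),(6,4)$, possibly followed by the cap $(7,3)$ and then possibly by the single $(8,2)$. It has no lower tail. It is not flat, since the interior vertex $(5,5)$ is covered by a single. This contradicts Proposition~\ref{prop:general}(3) or Lemma~\ref{lem:crowded}, once we show that $(4,6)$ is not covered by a single when $(8,2)$ exists.

To see this, compare the coefficients of $q^4u$ in the expansions of $P$ and of $P_F$ around rank $\langle6\rangle$. Each single covering $(4,6)$ contributes $-1$ to the difference. The rest of the difference comes from families of clusters that involve $(6,2)$, and we check that these contribute $0$.
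\begin{itemize}
\item The families with no tail give the same contribution as the difference between the $3\times6$ and $3\times3$ rectangles at rank $2$, which is $0$.
\item A cluster containing both $(6,2)$ and a tail has at least four elements, and has no positive power of $u$ at order $q^4$.
\item Every other family is a cluster supported on $(5,2)$ times a cluster containing a tail and supported on the edge joining $(3,4)$ and $(4,3)$. Since $t^+=t^-=1$, the total weight of the latter clusters is invariant under $u\leftrightarrow v$ through order $q^3$. It has degree at most $1$, so it has no term in $u$.
\end{itemize}
By \eqref{eq:star}, no single covers $(4,6)$. Hence $k\geq5$ is impossible.
\end{proof}

These three propositions prove Theorem~\ref{thm:main}.

\end{document}
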